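\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}

\title{Integrable Solutions of Linear Skorokhod Equations\\ with Hermite Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

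\begin{document}
\maketitle

\begin{abstract}
The stochastic heat equation on $\R^d$ with a multiplicative Hermite noise of order $q\geq2$ and coupling constant $\lambda\neq0$ is considered in the Skorokhod sense. For a Rosenblatt sheet, it is shown that an integrable solution exists if and only if $\lambda>0$ and $2H_0+H_1+\dots+H_d>d$. For the linear ordinary equation driven by a Hermite process, it is shown that a global integrable solution exists if and only if either $q=3$, or $q$ is even and $(-1)^{q/2}\lambda<0$. The same alternative is obtained for the heat equation in an explicit range of the Hurst parameters. The solutions are unique, and those of the heat equation have no finite moment of order greater than one.
\end{abstract}

\section{Introduction}

Random fields with long-range dependence are used to describe media whose fluctuations remain correlated over large distances and long times. When such a field is Gaussian, its large-scale behavior is commonly described by a fractional Brownian sheet. When it is a non-linear function of a Gaussian field, the non-central limit theorems \cite{DM,Taqqu} lead instead to Hermite processes and Hermite sheets. A Hermite sheet of order $q$ has the covariance of a fractional Brownian sheet, but it lives in the $q$-th Wiener chaos. For $q=2$ it is called the Rosenblatt sheet.

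A basic model of diffusion in a random medium is the parabolic Anderson model
\begin{equation}\label{eq:pam}
\partial_tu=\tfrac12\Delta u+\lambda\,u\diamond\dot Z,\qquad u(0,\cdot)=1,\qquad t\geq0,\ x\in\R^d,
\end{equation}
in which the symbol $\diamond$ indicates a Skorokhod integral. The value $d=0$ is allowed and gives the ordinary equation $\mathrm{d}u=\lambda u\,\delta Z$. For fractional Gaussian noise, equation \eqref{eq:pam} has been studied extensively by means of Wiener chaos expansions and Feynman--Kac formulas, e.g. \cite{HN,HNS,NT}.

Much less is known for $q\geq2$. A Skorokhod integral with respect to the Rosenblatt process is introduced by Tudor \cite{Tudor}, and its calculus is developed by Arras \cite{Arras} and by \v{C}oupek, Duncan, and Pasik-Duncan \cite{CDP}. Higher orders are treated in \cite{CKS}. Equations with an additive Hermite sheet are solved in \cite{CT,ST}. Multiplicative Hermite noise that depends on time only is handled pathwise in \cite{LNN,Lec}. In \cite{Lec}, where the Burgers equation is studied, the loss of Malliavin derivatives is identified as an obstacle to Skorokhod solutions, and multiplicative noise given by a Hermite sheet is listed as an open question. Even for the linear equation \eqref{eq:pam}, it does not seem to have been known whether a solution that consists of random variables exists for any Hermite sheet of order $q\geq2$.

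The closest earlier results concern Gaussian noise. Quastel, Ram\'irez, and Vir\'ag \cite{QRV} define the Skorokhod integral in $L^1$ and use the randomized shifts of Shamov \cite{Shamov} to continue the solution for planar white noise past the time at which its second moment explodes. This approach is applied to a fractional heat equation in \cite{LSWZ}. It produces probability densities, and therefore only non-negative solutions.

In this paper, the existence problem for \eqref{eq:pam} is settled for all Rosenblatt sheets and, when $d=0$, for all Hermite processes. Let $H_0,\dots,H_d\in(\frac12,1)$ be the Hurst parameters, let $\lambda\neq0$, and set
\begin{equation}\label{eq:rho}
\varrho=2H_0+H_1+\dots+H_d-d.
\end{equation}
For $q=2$ and $d\geq1$, an integrable solution exists if and only if $\lambda>0$ and $\varrho>0$. For $d=0$, a global integrable solution exists if and only if
\begin{equation}\label{eq:alt}
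q=3,\qquad\text{or}\qquad q\text{ is even and }(-1)^{q/2}\lambda<0.
\end{equation}
Condition \eqref{eq:alt} is necessary in every dimension, and it is sufficient in an explicit range of the Hurst parameters. The cases that are not decided are listed in Section~\ref{sec:end}. Two features of these results have no counterpart for $q=1$:
\begin{itemize}\itemsep0em
\item For $d\geq1$, the solution has no finite moment of order $p>1$ at any positive time. In particular, its chaos expansion never converges in $L^2$.
\item Solvability depends on the sign of $\lambda$ and on the order of the noise, although the covariance of the noise depends on neither. The order three is the only odd order $q>1$ for which a solution can exist.
\end{itemize}

The method has three parts.
\begin{enumerate}[label=\emph{Step \arabic*.},leftmargin=*]
\item The duality between the Skorokhod integral and the fractional stochastic derivative, cf. \cite[Lemma 4]{CDP}, determines the Fourier transform of a solution. The non-existence results are proved by testing this transform.
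\item The Wick exponential of the noise along a fixed path is shown to be integrable. A shift of the contour bounds it at every point in terms of the distance to a set of large Gaussian measure, and the isoperimetric inequality shows that this bound is integrable. For even $q$, the set is supplied by an estimate of Nelson's type.
\item For $q=2$, the solution is also constructed as the density of a randomized shift by a stochastic integral along a Brownian path. This reaches the full range $\varrho>0$.
\end{enumerate}

Section~\ref{sec:prelim} contains the definitions and the known inequalities that are needed. Wick exponentials are constructed in Section~\ref{sec:wick}. The main results, Propositions~\ref{prop:exist} and~\ref{prop:nonexist}, are proved in Section~\ref{sec:main}, and they are applied to the ordinary equation in Section~\ref{sec:ode}.

\section{Preliminaries}\label{sec:prelim}

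The integers $q\geq2$ and $d\geq0$, the Hurst parameters, a real $\lambda\neq0$, and a horizon $T>0$ are fixed. The notation $A\lesssim B$ stands for $A\leq CB$. Unless otherwise stated, constants may depend on the fixed data and on auxiliary exponents, but not on the measures $\mu$ or on the approximation parameters below. The standard Gaussian measure on $\R^N$ is $\gamma_N$. If $d=0$, all spatial variables are to be omitted. Set $\alpha_i=2-2H_i\in(0,1)$, so that
\[
\varrho=2-\alpha_0-\tfrac12(\alpha_1+\dots+\alpha_d).
\]

\subsection{Hermite noise}

Let $k(z)=\prod_{i=0}^d|z_i|^{-\alpha_i/q}$ for $z\in\R^{1+d}$. Its Fourier transform $\hat k(\xi)$ is a positive multiple of $\prod_i|\xi_i|^{\alpha_i/q-1}$. Let $\HH$ be the completion of $\DD=\mathscr C_c^\infty(\R^{1+d})$ in the norm
\[
\|h\|^2=(2\pi)^{-1-d}\int|\hat h(\xi)|^2\,\hat k(\xi)^{-1}\dd\xi .
\]
This norm is invariant under translations and under reflections of the coordinates, and
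\begin{equation}\label{eq:scaling}
\|h(\cdot/\ell_0,\dots,\cdot/\ell_d)\|^2=\|h\|^2\prod_{i=0}^d\ell_i^{\alpha_i/q},\qquad \ell_i>0.
\end{equation}
The elements $k*\phi$, $\phi\in\DD$, are dense in $\HH$, and $\langle k*\phi,h\rangle=\int\phi h$. Let $W$ be an isonormal Gaussian process on $\HH$ that generates the $\sigma$-algebra of $\Omega$, and let $I_q$ be its multiple integral of order $q$, see \cite{Janson}. Then $X(\phi)=W(k*\phi)$ is a generalized Gaussian field with covariance $k$.

Let $\rho$ be a product of smooth even probability densities on $[-1,1]$. Set $\rho_\eps=\eps^{-1-d}\rho(\cdot/\eps)$, $e^\eps_z=k*\rho_\eps(\cdot-z)$, and $k^{\eps,\eps'}=k*\rho_\eps*\rho_{\eps'}$. Thus $\langle e_z^\eps,e_{z'}^{\eps'}\rangle=k^{\eps,\eps'}(z-z')$. For $0\leq\eps'\leq\eps$, where $\rho_0$ is the Dirac mass,
\begin{equation}\label{eq:moll}
0\leq k^{\eps,\eps'}(z)\lesssim k(z),\qquad |k^{\eps,\eps'}(z)-k(z)|\lesssim k(z)\sum_{i=0}^d\min\{1,\eps/|z_i|\}.
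\end{equation}
Indeed, the $i$-th factor of $k^{\eps,\eps'}$ is at most $C\eps^{-\alpha_i/q}$, which suffices if $|z_i|\leq4\eps$, and the mean value theorem applies otherwise.

For a finite positive measure $\mu$ with compact support and for $\beta\in(0,1)^{1+d}$, define
\[
J_\beta(\mu)=\iint\prod_{i=0}^d\max\{1,|z_i-z_i'|^{-\beta_i}\}\,\mu(\mathrm dz)\mu(\mathrm dz').
\]
If $J_\alpha(\mu)<\infty$, then by \eqref{eq:moll} the tensors $f_\mu^\eps=\int(e_z^\eps)^{\otimes q}\mu(\mathrm dz)$ converge as $\eps\downarrow0$ to a symmetric tensor $f_\mu$, and
\begin{equation}\label{eq:fmu}
\|f_\mu\|^2=\iint k(z-z')^q\mu(\mathrm dz)\mu(\mathrm dz')\leq J_\alpha(\mu),\qquad
\langle f_\mu,h^{\otimes q}\rangle=\int h^q\dd\mu,\quad h\in\DD.
\end{equation}

\begin{definition}
The \emph{Hermite noise of order $q$} is the family $Z(\mu)=I_q(f_\mu)$. The \emph{Hermite sheet} is obtained by taking for $\mu$ the Lebesgue measures of rectangles.
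\end{definition}

\begin{remark}\label{rem:usual}
A multiple of the fractional integral of the orders $\frac12-\frac{1-H_i}{q}$ maps $L^2(\R^{1+d})$ isometrically onto $\HH$. It turns the above definition into the usual moving average representation of the Hermite sheet, e.g. \cite{CT}, up to a positive constant that is absorbed in $\lambda$.
\end{remark}

\subsection{Integrable solutions}

Let $\mathcal S$ consist of the random variables $G=g(W(h_1),\dots,W(h_n))$, where $h_j\in\DD$ and $g$ is smooth and bounded together with all its derivatives. Define
\[
\nabla_zG=\sum_{j=1}^n\partial_jg(W(h_1),\dots,W(h_n))\,h_j(z).
\]

\begin{definition}
Let $v\in L^1(\R^{1+d};L^1(\Omega))$. A random variable $S\in L^1(\Omega)$ is the \emph{Skorokhod integral} $\int v_z\,\delta Z_z$ if
\begin{equation}\label{eq:dual}
\E[SG]=\int\E[v_z\,(\nabla_z)^qG]\dd z,\qquad G\in\mathcal S.
\end{equation}
An \emph{integrable solution} of \eqref{eq:pam} on $[0,T]$ is a bounded measurable map $u:[0,T]\times\R^d\to L^1(\Omega)$ such that, for every $(t,x)$,
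\[
u(t,x)=1+\lambda\int\mathbf 1_{[0,t)}(s)\,p_{t-s}(x-y)\,u(s,y)\,\delta Z_{s,y},
\]
where $p$ is the heat kernel of $\frac12\Delta$.
\end{definition}

Under the isometry of Remark~\ref{rem:usual}, the integral defined through the $q$-fold divergence satisfies \eqref{eq:dual}. For the Rosenblatt process, this is the duality formula of \cite[Lemma 4]{CDP}. The use of duality as a definition in $L^1$ follows \cite{QRV}. Thus the non-existence results below also apply to the usual square-integrable mild solutions.

For $U\in L^1(\Omega)$ and $h\in\HH$, set
\[
\TT U(h)=\E\big[U\exp\big(\ii W(h)+\tfrac12\|h\|^2\big)\big].
\]
As $h$ runs through a countable subset of $\DD$ that is dense in $\HH$, these functionals separate the points of the separable space $L^1(\Omega)$, so they generate its Borel $\sigma$-algebra. Consequently, an $L^1(\Omega)$-valued map is measurable whenever its transforms are measurable.

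Let $B$ be a standard Brownian motion in $\R^d$ on another probability space, with expectation $\E^B$. Denote by $\mu_{t,x}$ the image of the Lebesgue measure on $[0,t]$ under $s\mapsto(t-s,x+B_s)$, and set
\begin{equation}\label{eq:F}
F_{t,x}(h)=\E^B\exp\Big(\lambda\ii^q\int h^q\dd\mu_{t,x}\Big),\qquad h\in\DD.
\end{equation}

\begin{lemma}\label{lem:transform}
A bounded map $u:[0,T]\times\R^d\to L^1(\Omega)$ is an integrable solution if and only if $\TT u(t,x)=F_{t,x}$ on $\DD$ for every $(t,x)$. In particular, there is at most one integrable solution.
\end{lemma}

\begin{proof}
If $G=e^{\ii W(h)}$, then $(\nabla_z)^qG=\ii^qh(z)^qG$. Hence the equation tested against $G$ states that $(t,x)\mapsto\TT u(t,x)(h)$ is a bounded mild solution of the heat equation with the potential $\lambda\ii^qh^q$ and the initial value one. By Gronwall's lemma and the Feynman--Kac formula, this holds exactly when that function is \eqref{eq:F}. This proves necessity. Conversely, if the transforms are given by \eqref{eq:F}, then $u$ is measurable and the required identity \eqref{eq:dual} holds for all such $G$. It extends to compactly supported $g$ by Fourier inversion, and then to all of $\mathcal S$ by a cutoff and dominated convergence.
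\end{proof}

\subsection{Some known inequalities}

The following results are used without proof.
\begin{enumerate}[label=(I\arabic*)]\itemsep0em
\item\label{I:iso} (Gaussian isoperimetry, \cite{Borell}.) Let $\Phi$ be the standard normal distribution function. If $\gamma_N(A)\geq\frac78>\Phi(1)$, then $\gamma_N(\dist(\cdot,A)>s)\leq1-\Phi(1+s)\leq e^{-s-s^2/2}$ for $s\geq0$.
\item\label{I:tal} (\cite{Tal,BKM}.) If a probability measure $\nu$ on $\R^N$ has a positive density, there is a map $\tau$, whose $j$-th component depends only on the first $j$ coordinates, that carries $\gamma_N$ to $\nu$ and satisfies $\frac12\int|\tau(x)-x|^2\dd\gamma_N\leq\int\log\frac{\mathrm d\nu}{\mathrm d\gamma_N}\dd\nu$.
\item\label{I:hns} (\cite[Theorem 3.3]{HNS}.) If $\beta\in(0,1)^{1+d}$ and $2\beta_0+\beta_1+\dots+\beta_d<2$, then the random variable $\int_0^T\!\int_0^T|s-r|^{-\beta_0}\prod_{i=1}^d|B_s^i-B_r^i|^{-\beta_i}\dd s\dd r$ has exponential moments of all orders. An application to every subset of the spatial coordinates and H\"older's inequality give
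\[
\sup_{t\leq T,\,x\in\R^d}\E^B\exp\big(MJ_\beta(\mu_{t,x})\big)<\infty,\qquad M>0.
\]
\item\label{I:kh} (Khasminskii's lemma \cite{Kh}, for space-time Brownian motion.) Let $g\geq0$ and $A_{s,y}=\int_0^\delta g(s+r,y+B_r)\dd r$. If $\E^BA_{s,y}\leq S$ for all $(s,y)$, then $\E^BA_{s,y}^m\leq m!\,S^m$. In particular, $\E^Be^{A_{s,y}}\leq2$ if $S\leq\frac12$.
\item\label{I:vdc} (van der Corput's lemma, \cite[Chapter VIII]{Stein}.) If $\phi$ is real and smooth and $|\phi''|\geq\omega>0$ on $[0,1]$, then $|\int_0^1e^{\ii\phi(s)}\dd s|\leq8\omega^{-1/2}$.
\end{enumerate}

\section{Wick exponentials}\label{sec:wick}

In this section, the Wick exponential of a multiple integral is constructed as an integrable random variable. Its power series is not used.

\subsection{A criterion for integrability}

\begin{definition}
Let $f\in\HH^{\otimes q}$ be symmetric. A random variable $U\in L^1(\Omega)$ is the \emph{Wick exponential} of $I_q(f)$ if $\TT U(h)=\exp(\ii^q\langle f,h^{\otimes q}\rangle)$ for all $h\in\HH$.
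\end{definition}

Assume that $\RE\ii^q\langle f,h^{\otimes q}\rangle\leq0$ for all $h$. Fix an orthonormal basis $(\mathfrak b_j)$ of $\HH$ and set $\xi_j=W(\mathfrak b_j)$. Let $V_N(x)=\langle f,(\sum_{j\leq N}x_j\mathfrak b_j)^{\otimes q}\rangle$, extended to $\mathbb C^N$ as a polynomial. For $x\in\R^N$, define
\[
U_N(x)=e^{|x|^2/2}\int e^{V_N(\ii y)-\ii x\cdot y}\,\gamma_N(\mathrm dy),\qquad
M_N(x)=\int e^{\RE V_N(x+\ii y)}\,\gamma_N(\mathrm dy).
\]
The function $U_N$ is real. Since $\exp(V_N(\ii y)-|y|^2/2)$ is a Schwartz function, Fourier inversion shows that $U_N(\xi_1,\dots,\xi_N)$ is integrable and that
\begin{equation}\label{eq:UN}
\TT\big[U_N(\xi_1,\dots,\xi_N)\big](h)=\exp(\ii^q\langle f,h^{\otimes q}\rangle),\qquad h\in\operatorname{span}\{\mathfrak b_1,\dots,\mathfrak b_N\}.
\end{equation}
A point $x'\in\R^N$ is called \emph{admissible} if there are $C<\infty$ and $c<\frac12$, which may depend on $x'$ and $N$, such that $\RE V_N(\theta x'+\ii y)\leq C+c|y|^2$ for all $\theta\in[0,1]$ and $y\in\R^N$.

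\begin{lemma}\label{lem:criterion}
Let $n\geq0$ be an integer, let $r\in(0,1]$, and let $K<\infty$. Suppose that for every $N>n$ there is a Borel set $A_N\subset\R^{N-n}$ with $\gamma_{N-n}(A_N)\geq\frac78$ such that every point $x'=(v,w)$ with $v\in\R^n$, $|v|\leq r$, and $w\in A_N$ is admissible and satisfies $M_N(x')\leq K$. Then $I_q(f)$ has a Wick exponential $U$, and
\[
\E|U|\leq4K(\sqrt n/r)^n,
\]
where the last factor is one if $n=0$.
\end{lemma}

\begin{proof}
If $x'$ is admissible, Cauchy's theorem permits the replacement of $y$ by $y-\ii x'$ in the definition of $U_N$. For every $x\in\R^N$, this gives
\[
U_N(x)=e^{|x-x'|^2/2}\int e^{V_N(x'+\ii y)-\ii(x-x')\cdot y}\,\gamma_N(\mathrm dy),
\]
and hence $|U_N(x)|\leq M_N(x')e^{|x-x'|^2/2}$. Minimization over the points $x'$ in the hypothesis yields
\[
|U_N(\xi_1,\dots,\xi_N)|\leq KY_0Y_N,
\]
where
\[
Y_0=\exp\big(\tfrac12(|(\xi_1,\dots,\xi_n)|-r)_+^2\big),\qquad
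Y_N=\exp\big(\tfrac12\dist((\xi_{n+1},\dots,\xi_N),A_N)^2\big).
\]
These two variables are independent. Since $\sqrt n\,|v|\geq\sum_j|v_j|$,
\[
\E Y_0\leq e^{r^2/2}(2\pi)^{-n/2}\int_{\R^n}e^{-r|v|}\dd v\leq2(\sqrt n/r)^n.
\]
By \ref{I:iso}, $\PP(Y_N>e^{s^2/2})\leq e^{-s-s^2/2}$. Thus all $Y_N$ are stochastically dominated by one random variable with mean $1+\int_0^\infty se^{-s}\dd s=2$. The sequence $U_N(\xi_1,\dots,\xi_N)$ is therefore uniformly integrable and obeys the stated bound. By the Dunford--Pettis theorem, it has a weak limit point $U$ in $L^1(\Omega)$. By \eqref{eq:UN} and continuity in $h$, this limit point is the Wick exponential.
\end{proof}

\begin{remark}
For $x'=x$, the shifted formula is the classical representation of Wick ordering by an imaginary Gaussian variable, $U_N(x)=\int e^{V_N(x+\ii y)}\gamma_N(\mathrm dy)$. The lemma shows that this integral needs to be controlled only on a set of fixed probability. By \eqref{eq:UN}, $U_N(\xi_1,\dots,\xi_N)=\E[U\mid\xi_1,\dots,\xi_N]$, so the whole sequence converges almost surely and in $L^1(\Omega)$.
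\end{remark}

\subsection{The order three}

\begin{proposition}\label{prop:three}
Every element $I_3(f)$ of the third chaos has a Wick exponential $U$. If $\Pi$ is an orthogonal projection of rank $n$ such that $\|f-\Pi^{\otimes3}f\|\leq\frac1{120}$, then
\begin{equation}\label{eq:three}
\log\E|U|\leq C\big(1+\|f\|+n\log(2+n+\|f\|)\big)
\end{equation}
with an absolute constant $C$.
\end{proposition}

\begin{proof}
Such a projection always exists. Choose the basis so that $\mathfrak b_1,\dots,\mathfrak b_n$ span its range, and let $f_{ijl}$ be the coordinates of $f$. For $x\in\R^N$, let $Q(x)$ be the symmetric $N\times N$ matrix with the entries $\sum_{i\leq N}x_if_{ijl}$. Matrices carry the Hilbert--Schmidt norm. Then
\[
\RE V_N(x+\ii y)=V_N(x)-3y\cdot Q(x)y.
\]
If $\|Q(x)\|\leq\frac1{12}$, then $x$ is admissible. Since $\log(1+s)\geq s-s^2$ for $|s|\leq\frac12$, such a point also satisfies
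\begin{equation}\label{eq:det}
\log M_N(x)=V_N(x)-\tfrac12\log\det(1+6Q(x))\leq V_N(x)-3\tr Q(x)+\tfrac18.
\end{equation}
Write $x=v+w$, where $v$ is supported on the first $n$ coordinates and $w$ on the others. Define
\[
R(w)=V_N(w)-3\sum_{n<i,j\leq N}f_{ijj}w_i,\qquad
S_i(w)=\sum_{n<j,l\leq N}f_{ijl}(w_jw_l-\delta_{jl}),\quad i\leq n.
\]
Under $\gamma_{N-n}$, these are multiple integrals of orders three and two. Hence $\E R^2\leq6\|f\|^2$ and $\E|S|^2\leq2\|f\|^2$. Moreover, $\E\|Q(w)\|^2\leq120^{-2}$. By Chebyshev's inequality, the set
\[
A_N=\big\{w:\ \|Q(w)\|\leq\tfrac1{24},\ |R(w)|\leq5\sqrt6\,\|f\|,\ |S(w)|\leq5\sqrt2\,\|f\|\big\}
\]
has measure at least $1-\frac3{25}>\frac78$. Let $r=\frac1{24}(1+\|f\|)^{-1}$, $|v|\leq r$, and $w\in A_N$. Then $\|Q(v)\|\leq\frac1{24}$, so $\|Q(x)\|\leq\frac1{12}$, and
\begin{align*}
V_N(x)-3\tr Q(x)&=R(w)+3v\cdot S(w)+3v\cdot Q(w)v+v\cdot Q(v)v-3\sum_{j\leq n}Q(x)_{jj}\\
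&\leq C(1+\|f\|+\sqrt n).
\end{align*}
The claim follows from \eqref{eq:det} and Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Even orders}

Let $q$ be even. Let $W'$ be an independent copy of $W$, with the field $X'$. For a homogeneous polynomial $P$ of degree $q$ on $\R^2$, denote by $P[\mu]$ the $L^2$-limit of
\[
\int\wick{P\big(W(e_z^\eps),W'(e_z^\eps)\big)}\,\mu(\mathrm dz)
\]
as $\eps\downarrow0$, where the colons denote Wick ordering. The limit exists if $J_\alpha(\mu)<\infty$, by \eqref{eq:moll}.

The next lemma is a stability bound of the type introduced by Nelson \cite{Nelson}. It is proved by the variational method of Barashkov and Gubinelli \cite{BG}. The measure $\mu$ may be singular, so the estimates are made at each point separately and no function spaces are used.

\begin{lemma}\label{lem:nelson}
Assume that $P(v)\geq c|v|^q$ for some $c>0$. Let $p>q$ be such that $\beta=p\alpha/q$ belongs to $(0,1)^{1+d}$. There is a constant $C$ such that, whenever $J_\beta(\mu)<\infty$,
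\[
\E\exp(-P[\mu])\leq\exp(CJ_\beta(\mu)).
\]
\end{lemma}

\begin{proof}
Assume that $\mu\neq0$. Write $\bar k(z)=\prod_i\max\{1,|z_i|^{-\beta_i}\}$ and $\Lambda(z)=\int\bar k(z-z')\mu(\mathrm dz')$. Thus $\Lambda$ is bounded away from zero and $\int\Lambda\dd\mu=J_\beta(\mu)$.

\medskip
\textit{Step 1: Decomposition of the covariance.} The identity
\[
|s|^{-a}=\frac1{\Gamma(1+a)}\int_0^\infty\exp(-v^{1/a}|s|)\dd v
\]
gives $k=\sum_{j\geq0}k_j$, where
\[
k_j(z)=C\int_{D_j}\prod_{i=0}^d\exp\big(-v_i^{q/\alpha_i}|z_i|\big)\dd v,\qquad
D_j=\Big\{v\in(0,\infty)^{1+d}:\ 2^j\leq\prod_i\max\{1,v_i\}<2^{j+1}\Big\}.
\]
Each $k_j$ is continuous, non-negative, and positive definite. The volume of $D_j$ is at most $C2^j(1+j)^d$, and on $D_j$ the integrand is at most $C2^{-jp}\bar k(z)$. Fix $p'\in(q,p)$ and set $b=2^{p/p'}>2$. Then
\begin{equation}\label{eq:kj}
k_j(0)\lesssim b^j,\qquad k_j(z)\lesssim b^{-j(p'-1)}\bar k(z).
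\end{equation}
Write $k_j(z-z')=\sum_l\phi_{jl}(z)\phi_{jl}(z')$ with continuous functions $\phi_{jl}$. Let $\zeta_{jl}$ be independent standard Gaussian vectors in $\R^2$. The generalized field $\sum_{j,l}\phi_{jl}\zeta_{jl}$ has the law of $(X,X')$, so it can be used to realize $P[\mu]$. Set
\[
\Xi(z)=\sum_{j\leq n}\sum_{l\leq m}\phi_{jl}(z)\zeta_{jl},\qquad V(\zeta)=\int\wick{P(\Xi(z))}\,\mu(\mathrm dz).
\]
If $\kappa$ is the covariance of one component of $\Xi$, the covariance formula for Wick polynomials gives
\[
\E(P[\mu]-V)^2=c_P\iint\big(k(z-z')^q-\kappa(z,z')^q\big)\,\mu(\mathrm dz)\mu(\mathrm dz').
\]
This tends to zero as $m\to\infty$ and then $n\to\infty$. By Fatou's lemma, it suffices to bound $\E e^{-V}$ uniformly in $m$ and $n$.

\medskip
\textit{Step 2: The variational bound.} The polynomial $V$ is bounded from below. Let $\nu$ be the law whose density with respect to the law of $\zeta$ is proportional to $e^{-V}$. Order the coordinates by increasing $j$, take $\tau$ from \ref{I:tal}, and set $w=\tau(\zeta)-\zeta$. The block $w_j=(w_{jl})_l$ is measurable with respect to $\mathscr G_j=\sigma(\zeta_{il}:i\leq j)$. All moments of $w$ are finite, because the density of $\nu$ is bounded. Since $-\log\E e^{-V}$ is the sum of $\int V\dd\nu$ and the relative entropy of $\nu$,
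\begin{equation}\label{eq:var}
-\log\E e^{-V}\geq\E V(\zeta+w)+\tfrac12\E|w|^2.
\end{equation}
Set $\theta_j=\sum_{l\leq m}\phi_{jl}w_{jl}$, $\Theta=\sum_{j\leq n}\theta_j$, and
\[
\mathcal E(z)=\sum_{j\leq n}b^{j(p'-1)}\E|\theta_j(z)|^2,\qquad \mathcal N(z)=\E|\Theta(z)|^q.
\]
For a bounded $\R^2$-valued function $g$, the Cauchy--Schwarz inequality and \eqref{eq:kj} give
\[
\Big(\int\theta_j\cdot g\dd\mu\Big)^2\leq|w_j|^2\iint k_j(z-z')\,g(z)\cdot g(z')\,\mu(\mathrm dz)\mu(\mathrm dz')\lesssim|w_j|^2b^{-j(p'-1)}\int|g|^2\Lambda\dd\mu.
\]
The choice $g=\theta_j/\Lambda$ and summation over $j$ yield
\begin{equation}\label{eq:schur}
\int\frac{\mathcal E}{\Lambda}\dd\mu\lesssim\E|w|^2.
\end{equation}

\medskip
\textit{Step 3: An estimate at one point.} The integrand of $V(\zeta+w)$ at $z$ is
\begin{equation}\label{eq:taylor}
\sum_{|\mathbf a|\leq q}\frac1{\mathbf a!}\,\wick{\Xi^{\mathbf a}}\,\partial^{\mathbf a}P(\Theta),
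\end{equation}
where $\mathbf a$ is a multi-index and $z$ is suppressed. The term $\mathbf a=0$ has mean at least $c\,\mathcal N$, and the terms with $|\mathbf a|=q$ have mean zero. Let $1\leq|\mathbf a|\leq q-1$, and set $\sigma=|\mathbf a|/(q-1)\in(0,1]$ and $Q=\partial^{\mathbf a}P$. Because $q-|\mathbf a|-\sigma=q(1-\sigma)$,
\[
|Q(v)-Q(v')|\lesssim|v-v'|^\sigma(|v|+|v'|)^{q(1-\sigma)}.
\]
Write $\wick{\Xi^{\mathbf a}}=\sum_{j\leq n}\Delta_j$ as a sum of martingale differences for $(\mathscr G_j)$, with $\mathscr G_{-1}$ trivial. The conditional expectation of $\wick{\Xi^{\mathbf a}}$ given $\mathscr G_j$ is the same Wick monomial of a Gaussian vector with variance at most $Cb^j$. Hence $\|\Delta_j\|_{L^{2/\sigma}}\lesssim b^{j|\mathbf a|/2}$. The variables $\Theta_j=\E[\Theta\mid\mathscr G_{j-1}]$ satisfy $\E|\Theta_j|^q\leq\mathcal N$ and
\[
\|\Theta-\Theta_j\|_{L^2}\leq\Big\|\sum_{i\geq j}\theta_i\Big\|_{L^2}\lesssim b^{-j(p'-1)/2}\mathcal E^{1/2}.
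\]
Now $\E[\Delta_jQ(\Theta_j)]=0$, so H\"older's inequality with the exponents $\frac2\sigma,\frac2\sigma,\frac1{1-\sigma}$ gives
\[
\big|\E[\wick{\Xi^{\mathbf a}}\,Q(\Theta)]\big|\leq\sum_j\E\big|\Delta_j\big(Q(\Theta)-Q(\Theta_j)\big)\big|
\lesssim\mathcal E^{\sigma/2}\mathcal N^{1-\sigma}\sum_{j\geq0}b^{-j\sigma(p'-q)/2}.
\]
The series converges. By Young's inequality, for every $\delta>0$,
\[
\mathcal E^{\sigma/2}\mathcal N^{1-\sigma}=(\mathcal E/\Lambda)^{\sigma/2}\,\mathcal N^{1-\sigma}\,\Lambda^{\sigma/2}\leq\delta\,\mathcal E/\Lambda+\delta\,\mathcal N+C_\delta\Lambda.
\]
Thus the mean of \eqref{eq:taylor} is at least $(c-C\delta)\mathcal N-C\delta\,\mathcal E/\Lambda-C_\delta\Lambda$. For small $\delta$, integration with respect to $\mu$, together with \eqref{eq:var} and \eqref{eq:schur}, gives $-\log\E e^{-V}\geq-C_\delta J_\beta(\mu)$.
\end{proof}

\begin{proposition}\label{prop:even}
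Let $q$ be even, let $(-1)^{q/2}\lambda<0$, and let $\beta$ be as in Lemma~\ref{lem:nelson}. If $J_\beta(\mu)<\infty$, then $\lambda Z(\mu)$ has a Wick exponential $U$, and $\log\E|U|\lesssim1+J_\beta(\mu)$.
\end{proposition}

\begin{proof}
Take $f=\lambda f_\mu$. The polynomial $-\RE\lambda(r+\ii s)^q$ is the sum of $|\lambda|s^q$ and of terms divisible by $r$. By Young's inequality, there is $C_0>0$ such that
\[
P(r,s)=C_0r^q-\RE\lambda(r+\ii s)^q
\]
satisfies the hypothesis of Lemma~\ref{lem:nelson}. By \eqref{eq:fmu} and $P\geq0$,
\[
\RE\langle f,(h+\ii h')^{\otimes q}\rangle\leq C_0\langle f_\mu,h^{\otimes q}\rangle
\]
for $h,h'\in\DD$, and by density for $h,h'\in\HH$. Hence the standing assumption on $f$ holds and every point is admissible.

Let $\xi=(W(\mathfrak b_j))_{j\leq N}$, $\xi'=(W'(\mathfrak b_j))_{j\leq N}$, and $R_N(\xi)=\E[Z(\mu)\mid\xi]$. Conditioning a Wick polynomial on $(\xi,\xi')$ replaces $e_z^\eps$ by its projection on the first $N$ basis vectors. Wick ordering leaves the harmonic polynomial $\RE(r+\ii s)^q$ unchanged, because its arguments are independent and have equal variances. After the limit $\eps\downarrow0$, it follows that
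\[
\E\big[P[\mu]\mid\xi,\xi'\big]=C_0R_N(\xi)-\RE V_N(\xi+\ii\xi').
\]
By Jensen's inequality and Lemma~\ref{lem:nelson},
\[
\E\big[e^{-C_0R_N(\xi)}M_N(\xi)\big]\leq e^{CJ_\beta(\mu)}.
\]
Also $\E R_N(\xi)^2\leq q!\,J_\beta(\mu)$. By the inequalities of Markov and Chebyshev,
\[
M_N\leq16\exp\Big(CJ_\beta(\mu)+4C_0\sqrt{q!\,J_\beta(\mu)}\Big)
\]
on a set of measure at least $\frac78$. Lemma~\ref{lem:criterion} with $n=0$ completes the proof.
\end{proof}

\section{Solvability of the heat equation}\label{sec:main}

Sufficient conditions for solvability are given first.

\begin{proposition}\label{prop:exist}
Equation \eqref{eq:pam} has a unique integrable solution on $[0,T]$, for every $T>0$, in each of the following cases:
\begin{enumerate}[label=\upshape(E\arabic*)]\itemsep0em
\item\label{E:even} $q$ is even, $(-1)^{q/2}\lambda<0$, and $\varrho>1$;
\item\label{E:three} $q=3$, and either $d=0$ or $\sum_{i=0}^d(1-H_i)<\frac14$;
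\item\label{E:two} $q=2$, $\lambda>0$, and $\varrho>0$.
\end{enumerate}
In the case \ref{E:two}, the solution is non-negative.
\end{proposition}

\begin{proof}
Uniqueness is contained in Lemma~\ref{lem:transform}. In the first two cases, denote by $U_\mu$ the Wick exponential of $\lambda Z(\mu)$. It suffices to verify that
\begin{equation}\label{eq:goal}
\sup_{t\leq T,\,x\in\R^d}\E^B\|U_{\mu_{t,x}}\|_{L^1(\Omega)}<\infty.
\end{equation}
Indeed, the Bochner integral $u(t,x)=\E^BU_{\mu_{t,x}}$ is then bounded in $L^1(\Omega)$, and by \eqref{eq:fmu} its transform is $F_{t,x}$.

\medskip
\textit{The case \ref{E:even}.} The condition $\varrho>1$ means that $2\alpha_0+\alpha_1+\dots+\alpha_d<2$. If $p>q$ is close to $q$, then $\beta=p\alpha/q$ satisfies the hypothesis of \ref{I:hns}. Proposition~\ref{prop:even} gives \eqref{eq:goal}.

\medskip
\textit{The case \ref{E:three}.} Let $\mu=\mu_{t,x}$ with $t>0$, let $0<\eta<1-\max_i\alpha_i$, and write $|\alpha|=\sum_{i=0}^d\alpha_i$. Set $J^*=1+\sum_{i=0}^dJ_{\alpha+\eta\mathbf 1_i}(\mu)$, where $\mathbf 1_i$ is the $i$-th unit vector. By \eqref{eq:moll} and \eqref{eq:fmu},
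\[
\|f_\mu\|^2\leq J^*,\qquad\|f_\mu-f_\mu^\eps\|^2\lesssim\eps^\eta J^*.
\]
Maurey's sampling argument is now used. Let $z_1,\dots,z_n$ be independent with the law $\mu/t$. Since $\|(e_z^\eps)^{\otimes3}\|^2=C\eps^{-|\alpha|}$, the mean square distance between $f_\mu^\eps$ and $\frac tn\sum_j(e^\eps_{z_j})^{\otimes3}$ is at most $C\eps^{-|\alpha|}/n$. Take $\eps=c(J^*)^{-1/\eta}$ with a small constant $c$. It follows that $\lambda f_\mu$ is within $\frac1{120}$ of a tensor built on a subspace of dimension $n\lesssim(J^*)^{|\alpha|/\eta}$. Proposition~\ref{prop:three} applies to the projection on this subspace and gives
\[
\log\E|U_\mu|\lesssim J^*+(J^*)^{|\alpha|/\eta}\log(1+J^*).
\]
If $d=0$, then $J^*$ is deterministic and bounded for $t\leq T$, so \eqref{eq:goal} holds. Otherwise $|\alpha|<\frac12$, and the choice $\eta=\frac12$ gives $\log\E|U_\mu|\lesssim J^*$. Each of the vectors $\alpha+\frac12\mathbf 1_i$ satisfies the hypothesis of \ref{I:hns}, because $2|\alpha|+1<2$. Hence \eqref{eq:goal} holds again.

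\medskip
\textit{The case \ref{E:two}.} Fix $t\leq T$. By translation invariance, assume that $x=0$. It suffices to find $U\geq0$ in $L^1(\Omega)$ with $\TT U=F_{t,0}$, because then $\E|U|=F_{t,0}(0)=1$. Let $B^0$ be a real Brownian motion independent of $B$, and let $\mathbf E$ and $\mathbf P$ refer to the pair $(B,B^0)$. Define
\[
\eta^\eps=\sqrt{2\lambda}\int_0^te^\eps_{(t-s,B_s)}\dd B_s^0\in\HH,\qquad
U^\eps=\mathbf E\exp\big(W(\eta^\eps)-\tfrac12\|\eta^\eps\|^2\big).
\]
Then $U^\eps\geq0$ and, for $h\in\DD$,
\[
\TT U^\eps(h)=\mathbf E\,e^{\ii\langle h,\eta^\eps\rangle}=\E^B\exp\Big(-\lambda\int(h*\rho_\eps)^2\dd\mu_{t,0}\Big)\longrightarrow F_{t,0}(h).
\]
If $(U^\eps)$ is uniformly integrable, any weak limit point is the required variable. Let $\tilde\eta^\eps$ be built from an independent copy $(\tilde B,\tilde B^0)$ with expectation $\tilde{\mathbf E}$, and set
\[
\Gamma_\eps=\tilde{\mathbf E}\,e^{\langle\eta^\eps,\tilde\eta^\eps\rangle}=\tilde{\mathbf E}\exp\Big(\lambda\int_0^t\Psi(s,\tilde B_s)\dd s\Big),\qquad
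\Psi(s,y)=2\lambda\Big(\int_0^tk^{\eps,\eps}(s-r,y-B_r)\dd B_r^0\Big)^2.
\]
As in \cite{QRV}, a truncated second moment is used. Split the expectation that defines $U^\eps$ according to whether $\Gamma_\eps\leq M$. The first part has second moment at most $\mathbf E[\mathbf 1_{\{\Gamma_\eps\leq M\}}\Gamma_\eps]\leq M$, and the second has mean $\mathbf P(\Gamma_\eps>M)$. It remains to show that $(\Gamma_\eps)$ is bounded in probability.

Fix $0<\kappa<\min\{1,\varrho\}$. A \emph{cube of generation $n\geq0$} is a set
\[
Q=4^{-n}(j+[0,1))\times2^{-n}(l+[0,1)^d),\qquad j\in\mathbb Z,\ l\in\mathbb Z^d,
\]
that meets $[0,T]\times\R^d$. Let $y_Q=2^{-n}l$, and let $\Psi_Q$ be the average of $\Psi$ over $Q$.

\medskip
\textit{Claim 1:} The random variables
\[
K_\eps=1+\sup_{n\geq0}\ \sup_{Q\text{ of generation }n}4^{-n(1-\kappa/2)}(1+|y_Q|)^{-\kappa/2}\,\Psi_Q
\]
are bounded in probability.

\textit{Proof of Claim 1:} Given $B$, the variable $\Psi(s,y)$ is the square of a centered Gaussian variable. By Jensen's inequality, $(k^{\eps,\eps})^2\leq k^2*\rho_\eps*\rho_\eps$. Minkowski's inequality therefore gives, for every integer $m\geq1$,
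\[
\mathbf E[\Psi_Q^m\mid B]^{1/m}\lesssim\int_0^tg_Q(r,B_r)\dd r,\qquad
g_Q(z')=\frac1{|Q|}\int_Q(k^2*\rho_\eps*\rho_\eps)(z-z')\dd z.
\]
By \ref{I:kh}, $\mathbf E\Psi_Q^m\lesssim S^m$, where $S=\sup_{s,y}\E^B\int_0^Tg_Q(s+r,y+B_r)\dd r$. The mollifiers only average over translations, so they can be dropped in an upper bound for $S$. In each spatial coordinate, the difference of $B_r^i$ and an independent uniform variable on an interval of length $2^{-n}$ has a density bounded by $C(r+4^{-n})^{-1/2}$. With $a=\frac12(\alpha_1+\dots+\alpha_d)$ and $a'=(a-1+\kappa)_+$, it follows that
\[
S\lesssim\sup_{s\in\R}\int_0^T|s-r|^{-\alpha_0}(r+4^{-n})^{-a}\dd r\leq4^{n(1-\kappa)}\sup_{s\in\R}\int_0^T|s-r|^{-\alpha_0}r^{-a'}\dd r.
\]
The last supremum is finite by H\"older's inequality, because $\alpha_0+a'=\max\{\alpha_0,1-\varrho+\kappa\}<1$. Replace the supremum in $K_\eps$ by a sum. For large $m$, this gives
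\[
\mathbf E(K_\eps-1)^m\lesssim\sum_{n\geq0}4^{-nm\kappa/2}\,4^n\,2^{nd}<\infty
\]
uniformly in $\eps$.

\medskip
\textit{Claim 2:} $\Gamma_\eps$ is bounded by a finite increasing function of $K_\eps$ that does not depend on $\eps$.

\textit{Proof of Claim 2:} For an integer $R\geq1$, let $\Psi^R=\Psi\,\mathbf 1_{[0,t]\times\{|y|\leq R\}}$. Its average over any cube of generation $n$ is at most $CK_\eps R^{\kappa/2}4^{n(1-\kappa/2)}$. For $4^{-n-1}\leq r\leq4^{-n}$, the heat kernel satisfies $p_r(y)\lesssim2^{nd}\exp(-4^n|y|^2/2)$. Summation over the cubes gives, uniformly in $(s,y)$,
\[
\tilde{\mathbf E}\int_{4^{-n-1}}^{4^{-n}}\Psi^R(s+r,y+\tilde B_r)\dd r\lesssim K_\eps(R\,4^{-n})^{\kappa/2}.
\]
For $\delta\leq1$, the same expectation with the integral over $[0,\delta]$ is thus at most $CK_\eps(R\delta)^{\kappa/2}$. This does not exceed $1/(4\lambda)$ if $\delta=cK_\eps^{-2/\kappa}R^{-1}$ with a small $c$. By \ref{I:kh} and the Markov property,
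\[
\tilde{\mathbf E}\exp\Big(2\lambda\int_0^t\Psi^R(s,\tilde B_s)\dd s\Big)\leq2^{1+T/\delta}\leq\exp\big(CK_\eps^{2/\kappa}R\big).
\]
Decompose according to the events $R-1\leq\sup_{s\leq T}|\tilde B_s|<R$ and use the Cauchy--Schwarz inequality. The result is
\[
\Gamma_\eps\lesssim\sum_{R\geq1}\exp\big(CK_\eps^{2/\kappa}R-c(R-1)^2\big).
\]
This proves Claim 2, and the two claims complete the proof.
\end{proof}

The obstructions to solvability are given next. Except in the last case, they apply on every time interval, however short.

\begin{proposition}\label{prop:nonexist}
Equation \eqref{eq:pam} has no integrable solution on $[0,T]$ in each of the following cases:
\begin{enumerate}[label=\upshape(N\arabic*)]\itemsep0em
\item\label{N:rho} $\varrho\leq0$;
\item\label{N:odd} $q$ is odd and $q\geq5$;
\item\label{N:sign} $q$ is even, $(-1)^{q/2}\lambda>0$, and $(q,d)\neq(2,0)$;
\item\label{N:ode} $(q,d)=(2,0)$, $\lambda<0$, and $T$ is sufficiently large.
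\end{enumerate}
Moreover, if $(q,d)\neq(2,0)$ and $u$ is an integrable solution, then $\E|u(t,x)|^p=\infty$ for all $p>1$, $t\in(0,T]$, and $x\in\R^d$.
\end{proposition}

\begin{proof}
Let $u$ be an integrable solution, let $t\in(0,T]$, and set $U=u(t,x)$. The test functions can be translated, so assume that $x=0$. By Lemma~\ref{lem:transform}, $\TT U=F$, where $F=F_{t,0}$. In particular, $\E U=1$ and
\begin{equation}\label{eq:L1}
|F(h)|\leq e^{\|h\|^2/2}\,\E|U|.
\end{equation}

\textit{The case \ref{N:rho}.} Take $g\in\DD$ supported in $(-1,1)\times\R^d$ such that $g\geq0$, $g(0)>0$, and $|\lambda|\sup g^q\leq1$. Set
\[
h_r(s,y)=r^{-2/q}g\big((t-s)/r^2,\,y/r\big).
\]
By \eqref{eq:scaling}, $\|h_r\|^2=r^{-2\varrho/q}\|g\|^2$, which is bounded as $r\downarrow0$. Also $\int\phi h_r\to0$ for $\phi\in\DD$, so $h_r\to0$ weakly in $\HH$. If $G=e^{\ii W(h)}$, then $\TT G(h_r)=e^{-\langle h,h_r\rangle}\E G\to\E G$. Such $G$ are total in the complex space $L^1(\Omega)$, and the functionals $G\mapsto\TT G(h_r)$ are uniformly bounded. Hence $F(h_r)\to\E U=1$. On the other hand, Brownian scaling shows that for $r^2\leq t$,
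\[
F(h_r)=\E^B\exp(\lambda\ii^qA),\qquad A=\int_0^1g(s,B_s)^q\dd s.
\]
This number does not depend on $r$. It differs from one because $0<|\lambda|A\leq1$, which is a contradiction.

\medskip
\textit{The case \ref{N:odd}.} Write $\lambda\ii^q=\ii\lambda'$, where $\lambda'=\pm\lambda$. Choose $L$ such that the event $D=\{\sup_{s\leq t}|B_s|\leq L\}$ has probability at least $\frac34$. Choose smooth compactly supported functions $\chi$ on $\R^d$ and $\psi,\phi$ on $\R$ such that $\chi=1$ on $\{|y|\leq L\}$, $\psi=1$ on $[0,t]$, and $\phi$ is non-negative, non-zero, and supported in $(0,t)$. Set $a=\alpha_0/q$. For $N\geq1$ and $\tau\in[0,1]^N$, define
\[
g_j(s,y)=N^{a/2}\phi(Ns-(j-1)t)\chi(y),\qquad h_\tau=\sqrt N\,\psi\otimes\chi+\sum_{j=1}^N\tau_jg_j.
\]
The function $b(s)=\sum_j\tau_j\phi(Ns-(j-1)t)$ satisfies $\|b\|_{L^2}\lesssim1$ and $\|b'\|_{L^2}\lesssim N$. By H\"older's inequality, $\int|\hat b(\xi)|^2|\xi|^{1-a}\dd\xi\lesssim N^{1-a}$. The norm of $\HH$ factorizes on tensor products, so $\|h_\tau\|^2\leq CN$.

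The functions $g_j$ have disjoint supports. Thus, on $D$,
\[
\int h_\tau^q\dd\mu_{t,0}=\sum_{j=1}^N\theta_N(\tau_j),\qquad
\theta_N(v)=\frac1N\int_0^t\big(\sqrt N+N^{a/2}v\phi(s)\big)^q\dd s.
\]
Since $q\geq5$, it holds on $[0,1]$ that $\theta_N''\geq cN^{q/2-2+a}\geq c\sqrt N$. Let $m(\tau)=\prod_je^{-\ii\lambda'\theta_N(\tau_j)}$. The random variable in \eqref{eq:F} has modulus one, and after multiplication by $m(\tau)$ it equals one on $D$. Hence $\RE[m(\tau)F(h_\tau)]\geq\frac12$. Multiply by $e^{-\|h_\tau\|^2/2}$ and integrate over $\tau$ to obtain
\[
\tfrac12e^{-CN/2}\leq\Big|\E\Big[U\int_{[0,1]^N}m(\tau)e^{\ii W(h_\tau)}\dd\tau\Big]\Big|
\leq\E\Big[|U|\prod_{j=1}^N\Big|\int_0^1e^{\ii vW(g_j)-\ii\lambda'\theta_N(v)}\dd v\Big|\Big].
\]
By \ref{I:vdc}, the right-hand side is at most $(C'N^{-1/4})^N\,\E|U|$. This is impossible for large $N$.

\medskip
\textit{The case \ref{N:sign} and the moments.} It is first shown that if $(q,d)\neq(2,0)$, then for every $K>0$,
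\begin{equation}\label{eq:growth}
\sup_{h\in\DD}\,e^{-K\|h\|^2}\,\E^B\exp\Big(|\lambda|\int h^q\dd\mu_{t,0}\Big)=\infty.
\end{equation}
Let $\chi\in\DD$ equal one on $[0,t]\times\{|y|\leq1\}$, and take $h(s,y)=M\chi(s,y/L)$. By \eqref{eq:scaling}, the expression in \eqref{eq:growth} is at least
\[
\PP\Big(\sup_{s\leq t}|B_s|\leq L\Big)\exp\Big(|\lambda|tM^q-KM^2L^{(\alpha_1+\dots+\alpha_d)/q}\|\chi\|^2\Big).
\]
If $q\geq3$, this tends to infinity with $M$. If $q=2$ and $d\geq1$, the same is true once a sufficiently small $L$ has been fixed. This proves \eqref{eq:growth}.

In the case \ref{N:sign}, $\lambda\ii^q=|\lambda|$, so \eqref{eq:growth} contradicts \eqref{eq:L1}. Next let $q$ and $\lambda$ be arbitrary, and suppose that $U\in L^p(\Omega)$ for some $p>1$. Both sides of the equality
\[
\E\big[U\exp\big(\ii\zeta W(h)+\tfrac12\zeta^2\|h\|^2\big)\big]=\E^B\exp\Big(\lambda\ii^q\zeta^q\int h^q\dd\mu_{t,0}\Big)
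\]
are then entire functions of $\zeta$. They agree for real $\zeta$ and hence everywhere. Choose $|\zeta|=1$ with $\lambda\ii^q\zeta^q=|\lambda|$. By H\"older's inequality, the left-hand side is at most $\|U\|_{L^p}\exp(C_p\|h\|^2)$, contrary to \eqref{eq:growth}.

\medskip
\textit{The case \ref{N:ode}.} Take $t=T$ and $h(s)=M\chi(s/T)$, where $\chi\in\DD$ equals one on $[0,1]$. As $M\to\infty$, inequality \eqref{eq:L1} forces $|\lambda|T\leq\frac12T^{\alpha_0/2}\|\chi\|^2$. This fails for large $T$.
\end{proof}

The two propositions combine to give the following characterizations.

\begin{corollary}\label{cor:ros}
Let $d\geq1$ and let $Z$ be a Rosenblatt sheet. Equation \eqref{eq:pam} has an integrable solution on some interval $[0,T]$ if and only if
\[
\lambda>0\qquad\text{and}\qquad2H_0+H_1+\dots+H_d>d.
\]
The solution is then global, unique, and non-negative, and at positive times it has no finite moment of order greater than one.
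\end{corollary}

\begin{corollary}\label{cor:all}
Let $d\geq1$. Assume that $\varrho>1$ if $q\neq3$, and that $\sum_{i=0}^d(1-H_i)<\frac14$ if $q=3$. Then \eqref{eq:pam} has an integrable solution on some interval $[0,T]$, or equivalently on every such interval, if and only if \eqref{eq:alt} is satisfied.
\end{corollary}

\begin{remark}
For $d\leq2$, the second condition of Corollary~\ref{cor:ros} holds for all Hurst parameters in $(\frac12,1)$. In the range $0<\varrho\leq1$, the noise cannot be integrated along a Brownian path, since the double integral in \eqref{eq:fmu} is infinite for $\mu=\mu_{t,x}$, see \cite[Proposition 3.2]{HNS}. The solution exists there only because of the averaging over paths.
\end{remark}

\section{An application}\label{sec:ode}

For a fractional Brownian motion, the linear Skorokhod equation is solved by the geometric fractional Brownian motion for every value of $\lambda$. The Hermite processes that have such a stochastic exponential can now be identified.

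\begin{corollary}
Let $Z$ be a Hermite process of order $q\geq2$ with any Hurst parameter in $(\frac12,1)$, and let $\lambda\neq0$. The equation
\[
u(t)=1+\lambda\int_0^tu(s)\,\delta Z_s
\]
has an integrable solution on every bounded interval if and only if \eqref{eq:alt} is satisfied. If $q\geq3$ and $t>0$, then $u(t)$ has no finite moment of order greater than one and is negative with positive probability.
\end{corollary}

\begin{proof}
For $d=0$, $\varrho=2H_0>1$. Thus everything except the last assertion follows from Propositions~\ref{prop:exist} and~\ref{prop:nonexist}. Suppose that $u(t)\geq0$, and choose $h\in\DD$ with $\int_0^th(s)^q\dd s\neq0$. By Lemma~\ref{lem:transform}, the characteristic function of $W(h)$ under the probability measure $u(t)\dd\PP$ is the exponential of a polynomial of degree $q$. By the theorem of Marcinkiewicz \cite{Mar}, this is impossible for $q>2$.
\end{proof}

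\begin{example}
Let $q=2$ and $\lambda>0$. In a suitable basis, $Z_t=\sum_j\kappa_j(\xi_j^2-1)$ with $\kappa_j\geq0$ and $\sum_j\kappa_j^2<\infty$. The functions $U_N$ are Gaussian integrals, and their limit is
\[
u(t)=\prod_j(1+2\lambda\kappa_j)^{-1/2}\exp\Big(\frac{\lambda\kappa_j\xi_j^2}{1+2\lambda\kappa_j}\Big).
\]
This is the classical density of one Gaussian measure with respect to an equivalent one. By the corollary, the solution is never a probability density when $q\geq3$.
\end{example}

\section{A concluding remark}\label{sec:end}

The solvability of \eqref{eq:pam} has been decided for all Hurst parameters when $q=2$ or $q$ is odd and at least five, and its global solvability has been decided for all orders when $d=0$. Two cases with $d\geq1$ are not decided here. The first is that of even $q\geq4$ with $(-1)^{q/2}\lambda<0$ and $0<\varrho\leq1$. The second is that of $q=3$ with $\varrho>0$ and $\sum_i(1-H_i)\geq\frac14$. In the first case, the Wick exponential along a single path is not available, so cancellations between different paths would have to be used.

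\end{document}
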